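\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\numberwithin{equation}{section}
\usepackage[pdfborder={0 0 0}]{hyperref}

\begin{document}

\title[A Short Proof of the Convergence of Potentials]{Entropic Optimal Transport:\\A Short Proof of the Convergence of Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nutz and Wiesel showed that, for a continuous and integrable cost on Polish spaces, the Schr\"odinger potentials of entropic optimal transport are strongly compact in $L^1$ as the regularization vanishes and accumulate only at Kantorovich potentials. We give a short, elementary proof. Along a subsequence, the pointwise upper limits of the potentials satisfy the Kantorovich constraint, and weak duality then forces convergence to these upper limits. The argument needs no equicontinuity, tightness or weak compactness. It carries over to varying costs and to several marginals, and a variant gives strong compactness for costs that are only measurable.
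\end{abstract}

\keywords{Optimal Transport; Entropic Regularization; Schr\"odinger potentials; Kantorovich potentials}
\subjclass[2020]{49Q22; 90C25}

\maketitle

\section{Introduction and Main Result}

Fix Borel probability measures $\mu$ and $\nu$ on Polish spaces $\X$ and $\Y$, and write $\Pi(\mu,\nu)$ for their couplings. We consider a continuous cost $c:\X\times\Y\to[0,\infty)$ satisfying
\begin{equation}\label{eq:integrable}
  c\in L^1(\mu\otimes\nu).
\end{equation}
The Monge--Kantorovich problem and its entropic regularization with parameter $\eps>0$ are
\[
  I_0:=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi,
  \qquad
  I_\eps:=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\eps H(\pi|\mu\otimes\nu),
\]
where $H\ge0$ is the relative entropy. The second infimum is attained by exactly one coupling $\pi_\eps$, and
\begin{equation}\label{eq:density}
  \frac{d\pi_\eps}{d(\mu\otimes\nu)}(x,y)=e^{(f_\eps(x)+g_\eps(y)-c(x,y))/\eps}
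\end{equation}
for real-valued functions $f_\eps\in L^1(\mu)$ and $g_\eps\in L^1(\nu)$. These \emph{Schr\"odinger potentials} are a.s.\ unique once we require
\begin{equation}\label{eq:normalization}
  \int f_\eps\,d\mu=\int g_\eps\,d\nu.
\end{equation}
All of this holds for any nonnegative Borel cost with~\eqref{eq:integrable}; see \cite[Theorems~4.2 and~4.7]{Nutz}. We take nothing else about optimal transport from the literature.

Writing $(f\oplus g)(x,y)=f(x)+g(y)$, the dual of the unregularized problem is
\begin{equation}\label{eq:dual}
  S_0:=\sup\left\{\int f\,d\mu+\int g\,d\nu:\ f\in L^1(\mu),\ g\in L^1(\nu),\ f\oplus g\le c\right\}.
\end{equation}
The constraint is imposed at every point of $\X\times\Y$ and, as in~\cite{NW}, the functions may equal $-\infty$ on nullsets. Integrating the constraint against an arbitrary coupling gives the weak duality $S_0\le I_0$. Maximizers of~\eqref{eq:dual} with $\int f\,d\mu=\int g\,d\nu$ are called \emph{Kantorovich potentials}; we identify pairs that agree a.s. Our purpose is to give a simple proof of the following result of Nutz and Wiesel \cite[Theorem~1.1]{NW}.

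\begin{theorem}\label{thm:main}
Let $\eps_n\to0$.
\begin{itemize}
\item[(a)] Some subsequence of $(f_{\eps_n},g_{\eps_n})$ converges in $L^1(\mu)\times L^1(\nu)$.
\item[(b)] Suppose that $f_{\eps_n}\to f$ $\mu$-a.s.\ and $g_{\eps_n}\to g$ $\nu$-a.s. Then $(f,g)$ is a pair of Kantorovich potentials and $(f_{\eps_n},g_{\eps_n})\to(f,g)$ in $L^1(\mu)\times L^1(\nu)$.
\end{itemize}
If there is only one pair $(f_0,g_0)$ of Kantorovich potentials, then $(f_\eps,g_\eps)\to(f_0,g_0)$ in $L^1(\mu)\times L^1(\nu)$ as $\eps\to0$.
\end{theorem}

The difficulty lies in the compactness. For uniformly continuous~$c$, the potentials are equicontinuous and the Arzel\`a--Ascoli theorem applies; see \cite[Proposition~3.2]{NW}, and \cite{GT} for the quadratic cost. The proof of the general case in~\cite{NW}, the only earlier one known to us, adapts this route. It establishes approximate equicontinuity on $\eps$-dependent sets of large measure, extends the potentials from those sets by a Kirszbraun-type lemma, and applies a generalized Arzel\`a--Ascoli theorem to the extensions. Two further limits remove the exceptional sets, and Lusin's theorem is used to obtain the constraint at every point.

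A different line of work uses weak compactness and allows discontinuous costs. Brizzi, De~Pascale and Kausamo \cite[Proposition~4.1]{BDK} obtain weak* cluster points in $L^\infty$ when the marginal averages of~$c$ are bounded. Brannan and Gerolin \cite[Theorems~1.5 and~1.6]{BG} prove weak compactness in $L^1$ for measurable, integrable costs. Both identify the cluster points as dual optimizers, but these statements do not contain the strong convergence in Theorem~\ref{thm:main}.

Our proof never compares the values of a potential at two points. The candidates for the limits are simply
\[
  f=\limsup_n f_{\eps_n},\qquad g=\limsup_n g_{\eps_n}.
\]
By Fatou's lemma, their integrals add up to at least $I_0$. If $f\oplus g\le c$, weak duality leaves no slack in that inequality, and $L^1$-convergence follows. The only obstacle to $f\oplus g\le c$ is that the two upper limits may be approached along different indices~$n$. It disappears once we pass to a subsequence along which the numbers $\eps_n\log\int_U e^{f_{\eps_n}/\eps_n}\,d\mu$ converge for every $U$ in a countable base of~$\X$.

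Several ingredients are borrowed. Extraction over a countable base is the standard way to find a subsequence that satisfies a weak large deviations principle \cite[Lemma~4.1.23]{DZ} or that $\Gamma$-converges \cite[Theorem~8.5]{DalMaso}. The upper bounds in Lemma~\ref{lem:bounds} are those of \cite[Lemma~2.1]{NW}; see also~\cite{DG}. The Borel--Cantelli lemma is used in \cite[Lemma~2.5]{NW}, and Fatou's lemma with weak duality in Step~6 of the proof there, in both cases for potentials already known to converge a.s. Our contribution is to see that these tools can be applied to upper limits, where they produce the convergence themselves.

The same argument gives the two extensions in~\cite{NW}, to $\eps$-dependent costs and to finitely many marginals. With one more lemma, it also shows that the compactness as $\eps\to0$ in \cite{BDK,BG} is strong in $L^1$. To our knowledge, this last fact is new.

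Section~\ref{se:aux} contains two lemmas, from which Theorem~\ref{thm:main} is deduced in Section~\ref{se:proof}. The rest is not needed for that theorem: Sections~\ref{se:varying}, \ref{se:measurable} and~\ref{se:multi} treat varying costs, measurable costs and the multimarginal problem, respectively.

\section{Auxiliary Results}\label{se:aux}

Continuity of $c$ plays no role in this section. Since \eqref{eq:density} is the density of a coupling,
\begin{equation}\label{eq:marginals}
\begin{aligned}
  \int e^{(f_\eps(x)+g_\eps(y)-c(x,y))/\eps}\,\nu(dy)&=1\quad\text{for $\mu$-a.e.\ $x$},\\
  \int e^{(f_\eps(x)+g_\eps(y)-c(x,y))/\eps}\,\mu(dx)&=1\quad\text{for $\nu$-a.e.\ $y$}.
\end{aligned}
\end{equation}
The functions $C_1(x):=\int c(x,y)\,\nu(dy)$ and $C_2(y):=\int c(x,y)\,\mu(dx)$ are integrable by~\eqref{eq:integrable}.

\begin{lemma}\label{lem:bounds}
For every $\eps>0$, we have $f_\eps\le C_1$ $\mu$-a.s., $g_\eps\le C_2$ $\nu$-a.s., and
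\[
  \int f_\eps\,d\mu=\int g_\eps\,d\nu\ge\frac12\int c\,d\pi_\eps\ge \frac{I_0}{2}\ge0.
\]
\end{lemma}

\begin{proof}
Taking logarithms in~\eqref{eq:density} and integrating against $\pi_\eps$ gives
\[
  \int f_\eps\,d\mu+\int g_\eps\,d\nu=\int c\,d\pi_\eps+\eps H(\pi_\eps|\mu\otimes\nu)\ge\int c\,d\pi_\eps.
\]
With~\eqref{eq:normalization}, this proves the displayed claim. Jensen's inequality in~\eqref{eq:marginals} yields $f_\eps+\int g_\eps\,d\nu-C_1\le0$ $\mu$-a.s., hence $f_\eps\le C_1$. Likewise, $g_\eps\le C_2$.
\end{proof}

For the second lemma, let $0<\eps_n\to0$ and let $f_n:\X\to\R$ be arbitrary measurable functions. For measurable $U\subset\X$, set
\begin{equation}\label{eq:an}
  a_n(U):=\eps_n\log\int_U e^{f_n/\eps_n}\,d\mu\in[-\infty,\infty].
\end{equation}

\begin{lemma}\label{lem:limsup}
Let $\U$ be a countable collection of measurable subsets of~$\X$. There is a subsequence along which, for every $U\in\U$, the limit $a(U):=\lim_n a_n(U)$ exists in $[-\infty,\infty]$ and
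\[
  \limsup_n f_n\le a(U)\quad\text{$\mu$-a.s.\ on $U$}.
\]
\end{lemma}

\begin{proof}
A diagonal argument gives a subsequence along which all the limits $a(U)$ exist and $\eps_n\le1/n$. Let $U\in\U$ and let $t>a(U)$ be real; if $a(U)=\infty$, there is nothing to prove. For some $\delta>0$ and all large~$n$ we have $a_n(U)\le t-\delta$, so that Markov's inequality gives
\begin{equation}\label{eq:markov}
  \mu(U\cap\{f_n>t\})\le e^{(a_n(U)-t)/\eps_n}\le e^{-\delta n}.
\end{equation}
By the Borel--Cantelli lemma, $\limsup_n f_n\le t$ $\mu$-a.s.\ on $U$. Now let $t\downarrow a(U)$ along a sequence.
\end{proof}

\section{Proof of the Main Result}\label{se:proof}

We abbreviate $f_n=f_{\eps_n}$ and $g_n=g_{\eps_n}$. Steps 1--3 show that a subsequence of $(f_n,g_n)$ converges in $L^1$ to Kantorovich potentials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1.} Let $\U$ be a countable base for the topology of $\X$. Pass to the subsequence of Lemma~\ref{lem:limsup} and define
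\[
  f:=\limsup_n f_n,\qquad g:=\limsup_n g_n.
\]
By Lemma~\ref{lem:bounds}, we can apply Fatou's lemma to $C_1-f_n\ge0$ and $C_2-g_n\ge0$. It shows that $f\le C_1$ and $g\le C_2$ are integrable, with
\begin{equation}\label{eq:fatou}
  \int f\,d\mu\ge I_0/2,\qquad \int g\,d\nu\ge I_0/2.
\end{equation}

\emph{Step 2.} We check the constraint $f\oplus g\le c$. Let $\X_0$ be the set of all $x$ such that $f(x)$ is finite and $f(x)\le a(U)$ whenever $x\in U\in\U$. Let $\Y_0$ be the set of all $y$ such that $g(y)$ is finite and the second identity in~\eqref{eq:marginals} holds for every $\eps_n$. Both sets have full measure.

Fix $(x,y)\in\X_0\times\Y_0$ and $s>c(x,y)$. By continuity, there is $U\in\U$ with $x\in U$ and $c(\cdot,y)\le s$ on $U$. Restricting the integral in~\eqref{eq:marginals} to $U$ gives $e^{(g_n(y)-s)/\eps_n}\int_U e^{f_n/\eps_n}\,d\mu\le1$; that is,
\begin{equation}\label{eq:key}
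  a_n(U)\le s-g_n(y).
\end{equation}
As the left-hand side converges, it follows that
\[
  f(x)\le a(U)\le\liminf_n\,[s-g_n(y)]=s-g(y).
\]
Letting $s\downarrow c(x,y)$ shows $f\oplus g\le c$ on $\X_0\times\Y_0$. After we set $f=-\infty$ off $\X_0$ and $g=-\infty$ off $\Y_0$, the constraint holds everywhere.

\smallskip
\emph{Step 3.} By~\eqref{eq:fatou}, Step~2 and weak duality,
\[
  I_0\le\int f\,d\mu+\int g\,d\nu\le S_0\le I_0.
\]
Thus both inequalities in~\eqref{eq:fatou} are equalities and $(f,g)$ are Kantorovich potentials. In particular, $\int f\,d\mu=I_0/2\le\int f_n\,d\mu$, and therefore
\begin{equation}\label{eq:L1}
  \int|f_n-f|\,d\mu=2\int(f_n-f)^+\,d\mu+\int(f-f_n)\,d\mu\le2\int(f_n-f)^+\,d\mu.
\end{equation}
We have $(f_n-f)^+\to0$ a.s.\ by the definition of $f$, and $(f_n-f)^+\le C_1-f\in L^1(\mu)$. Dominated convergence yields $f_n\to f$ in $L^1(\mu)$. In the same way, $g_n\to g$ in $L^1(\nu)$.

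\smallskip
This proves (a). It also shows that every subsequence of the original sequence has a further subsequence converging in $L^1$ to Kantorovich potentials. In the situation of~(b), each such limit equals the given a.s.\ limit; under uniqueness, each equals $(f_0,g_0)$. In either case, the whole sequence converges in $L^1$.
\end{proof}

\begin{remark}
Topology entered only through the countable base of $\X$ and the upper semicontinuity of $c(\cdot,y)$. The equality $S_0=I_0$ and the existence of Kantorovich potentials were not assumed; they come out of Step~3.
\end{remark}

\section{Varying Costs}\label{se:varying}

Next, we recover \cite[Proposition~5.1]{NW}. Keep $c$ as the cost of the unregularized problem, but define $\pi_\eps,f_\eps,g_\eps$ using a measurable cost $c_\eps$. Assume that
\begin{equation}\label{eq:varying}
  0\le c_\eps\le\bar c_1\oplus\bar c_2,\qquad c_\eps\to c\quad\text{uniformly on compact sets as $\eps\to0$},
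\end{equation}
for some $\bar c_1\in L^1(\mu)$ and $\bar c_2\in L^1(\nu)$.

\begin{proposition}
Under~\eqref{eq:varying}, Theorem~\ref{thm:main} holds for the potentials associated with the costs $c_\eps$.
\end{proposition}

\begin{proof}
Write $c_n=c_{\eps_n}$ and $\pi_n=\pi_{\eps_n}$. Lemma~\ref{lem:bounds} for the cost $c_n$ gives the integrable majorants $\bar c_1+\int\bar c_2\,d\nu$ for $f_n$ and $\bar c_2+\int\bar c_1\,d\mu$ for $g_n$, as well as $\int f_n\,d\mu=\int g_n\,d\nu\ge\frac12\int c_n\,d\pi_n$.

Given $\gamma>0$, choose $M>0$ with $\int(\bar c_1-M)^+\,d\mu+\int(\bar c_2-M)^+\,d\nu\le\gamma$, and then a compact set $K=K_1\times K_2$ with $2M[\mu(K_1^c)+\nu(K_2^c)]\le\gamma$. As $c\le2M+(\bar c_1-M)^+\oplus(\bar c_2-M)^+$, we have $\int_{K^c}c\,d\pi_n\le2\gamma$ and hence
\[
  \int c_n\,d\pi_n\ge I_0-2\gamma-\sup_K|c_n-c|.
\]
Thus $\liminf_n\int f_n\,d\mu=\liminf_n\int g_n\,d\nu\ge I_0/2$. This suffices for Steps~1 and~3, at the price of a term $o(1)$ on the right-hand side of~\eqref{eq:L1}.

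In Step~2, given $s>c(x,y)$, we need a neighborhood $U$ of $x$ on which $c_n(\cdot,y)\le s$ for all large $n$. If there were none, we could find $x_k\to x$ and $n_k\to\infty$ with $c_{n_k}(x_k,y)>s$. But $\{x,x_1,x_2,\dots\}\times\{y\}$ is compact, so~\eqref{eq:varying} and the continuity of $c$ give $c_{n_k}(x_k,y)\to c(x,y)<s$, a contradiction. Hence \eqref{eq:key} holds for large $n$, and the rest is unchanged.
\end{proof}

\section{Measurable Costs}\label{se:measurable}

In this section, $c\ge0$ is any Borel cost satisfying~\eqref{eq:integrable}. The limits of the Schr\"odinger potentials need not solve~\eqref{eq:dual}, as shown in \cite[Example~5.2]{NW}. The appropriate problem, identified in \cite{BDK,BG}, is
\begin{equation}\label{eq:dualAS}
  \hat S_0:=\sup\left\{\int f\,d\mu+\int g\,d\nu:\ f\in L^1(\mu),\ g\in L^1(\nu),\ f\oplus g\le c\ \ \mu\otimes\nu\text{-a.s.}\right\}.
\end{equation}
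To reach it, we replace the countable base by the collection of all measurable sets. As before, $f_n$ and $a_n$ are related by~\eqref{eq:an}.

\begin{lemma}\label{lem:allSets}
Let $0<\eps_n\to0$ and let $f_n:\X\to\R$ be measurable. There is a subsequence along which, for every measurable $U\subset\X$,
\[
  \limsup_n f_n\le\liminf_n a_n(U)\quad\text{$\mu$-a.s.\ on $U$}.
\]
\end{lemma}

\begin{proof}
By a diagonal argument, we may assume that $\1_{\{f_n>t\}}$ converges weakly in $L^2(\mu)$ to some $h_t\ge0$, for each rational $t$. Then $\mu(\{h_t=0\}\cap\{f_n>t\})\to0$, and after a second diagonal extraction these numbers are summable for each rational~$t$. The Borel--Cantelli lemma gives $\limsup_n f_n\le t$ a.s.\ on $\{h_t=0\}$.

Now let $U$ be measurable and let $t>\liminf_n a_n(U)$ be rational. By the first inequality in~\eqref{eq:markov},
\[
  \int_U h_t\,d\mu=\lim_n\mu(U\cap\{f_n>t\})\le\liminf_n e^{(a_n(U)-t)/\eps_n}=0.
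\]
Thus $h_t=0$, and therefore $\limsup_n f_n\le t$, a.s.\ on $U$. Taking the infimum over such $t$ completes the proof.
\end{proof}

\begin{theorem}
Theorem~\ref{thm:main} holds for every Borel cost $c\ge0$ satisfying~\eqref{eq:integrable}, with Kantorovich potentials replaced by maximizers of~\eqref{eq:dualAS} such that $\int f\,d\mu=\int g\,d\nu$.
\end{theorem}

\begin{proof}
As $\pi_\eps\ll\mu\otimes\nu$, the constraint in~\eqref{eq:dualAS} can be integrated against $\pi_\eps$, so that $0\le\hat S_0\le\int c\,d\pi_\eps$. Hence Lemma~\ref{lem:bounds} holds with $\hat S_0$ in place of $I_0$, and so does Step~1, which we carry out along the subsequence of Lemma~\ref{lem:allSets}.

In Step~2, fix $y\in\Y_0$ and a rational $s$, and take $U=\{c(\cdot,y)\le s\}$. Then \eqref{eq:key} holds, and Lemma~\ref{lem:allSets} yields $f+g(y)\le s$ a.s.\ on $U$. Varying $s$, we obtain $f+g(y)\le c(\cdot,y)$ $\mu$-a.s., and Fubini's theorem gives $f\oplus g\le c$ $\mu\otimes\nu$-a.s. Thus $\int f\,d\mu+\int g\,d\nu\le\hat S_0$, and Step~3 applies with $\hat S_0$ in place of both $I_0$ and $S_0$.
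\end{proof}

\section{Multimarginal Optimal Transport}\label{se:multi}

Finally, we recover \cite[Theorem~6.1]{NW}. Let $(\X_i,\mu_i)$, $1\le i\le N$, be Polish probability spaces and let $c\ge0$ be continuous on their product and integrable for $\boldsymbol\mu=\mu_1\otimes\dots\otimes\mu_N$. The Schr\"odinger potentials are now real-valued functions $f^i_\eps\in L^1(\mu_i)$ with equal integrals such that
\[
  d\pi_\eps=e^{(f^1_\eps\oplus\dots\oplus f^N_\eps-c)/\eps}\,d\boldsymbol\mu
\]
has marginals $\mu_1,\dots,\mu_N$. Kantorovich potentials are functions $f^i\in L^1(\mu_i)$ with equal integrals that maximize $\sum_i\int f^i\,d\mu_i$ subject to $f^1\oplus\dots\oplus f^N\le c$.

\begin{theorem}
Theorem~\ref{thm:main} holds for $(f^1_\eps,\dots,f^N_\eps)$, with convergence in $L^1(\mu_1)\times\dots\times L^1(\mu_N)$.
\end{theorem}

\begin{proof}
Let $I_0$ be the optimal transport cost for the $N$ marginals. The proof of Lemma~\ref{lem:bounds} gives $\int f^i_\eps\,d\mu_i\ge I_0/N$ and bounds $f^i_\eps$ from above by the integral of $c$ over the other variables. Apply Lemma~\ref{lem:limsup} successively to $f^1_n,\dots,f^{N-1}_n$ and countable bases $\U_1,\dots,\U_{N-1}$, noting that its conclusion persists along further subsequences. Write $a^i_n$ and $a^i$ for the corresponding quantities, and set $f^i=\limsup_n f^i_n$ for $i\le N$. As in Step~1, $f^i$ is integrable with $\int f^i\,d\mu_i\ge I_0/N$.

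Take each $x_i$ in a set of full measure as in Step~2, and let $s>c(x_1,\dots,x_N)$. For $i<N$, choose $U_i\in\U_i$ containing $x_i$ such that $c(\cdot,x_N)\le s$ on $U_1\times\dots\times U_{N-1}$. The $N$-th marginal constraint gives $\sum_{i<N}a^i_n(U_i)\le s-f^N_n(x_N)$. Since $a^i(U_i)\ge f^i(x_i)>-\infty$, we can pass to the limit and find
\[
  \sum_{i<N}f^i(x_i)\le\sum_{i<N}a^i(U_i)\le s-f^N(x_N).
\]
So $f^1\oplus\dots\oplus f^N\le c$ after a modification on nullsets, and Step~3 applies with $I_0/N$ in place of $I_0/2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG}
Z.~Brannan and A.~Gerolin.
\newblock Entropy optimal transport with integrable costs: duality and convergence of the {S}inkhorn algorithm.
\newblock {\em Preprint arXiv:2612.50181}.

\bibitem{BDK}
C.~Brizzi, L.~De~Pascale, and A.~Kausamo.
\newblock A regularized transportation cost stemming from entropic approximation.
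\newblock {\em Preprint arXiv:2501.03906}, 2025.

\bibitem{DalMaso}
G.~Dal~Maso.
\newblock {\em An introduction to $\Gamma$-convergence}.
\newblock Birkh\"auser, Boston, 1993.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large deviations techniques and applications}.
\newblock Springer, New York, second edition, 1998.

\bibitem{DG}
S.~Di~Marino and A.~Gerolin.
\newblock An optimal transport approach for the {S}chr\"odinger bridge problem and convergence of {S}inkhorn algorithm.
\newblock {\em J. Sci. Comput.}, 85(2):Paper No.~27, 2020.

\bibitem{GT}
N.~Gigli and L.~Tamanini.
\newblock Second order differentiation formula on $\mathrm{RCD}^*(K,N)$ spaces.
\newblock {\em J. Eur. Math. Soc.}, 23(5):1727--1795, 2021.

\bibitem{Nutz}
M.~Nutz.
\newblock {\em Introduction to Entropic Optimal Transport}.
\newblock Lecture notes, Columbia University, version of December 2022.
\newblock \url{https://www.math.columbia.edu/~mnutz/docs/EOT_lecture_notes.pdf}.

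\bibitem{NW}
M.~Nutz and J.~Wiesel.
\newblock Entropic optimal transport: convergence of potentials.
\newblock {\em Probab. Theory Related Fields}, 184:401--424, 2022.
\newblock arXiv:2104.11720.

\end{thebibliography}
\end{document}
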